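# Lower bounds on the whole excitation spectrum of a trapped Bose-Einstein condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** The excitation spectrum of a trapped condensate is known analytically for the ideal gas and in the Thomas-Fermi limit. We prove explicit lower bounds on all the Bogoliubov frequencies $\Omega_j$ of a repulsive gas, valid for any number of atoms and any harmonic or uniformly convex trap. If $\lambda_j$ is the $j$-th nonzero value of $n_x\omega_x^2+n_y\omega_y^2+n_z\omega_z^2$, then $\Omega_j>\sqrt{\lambda_j}-\omega_{\max}/2$ and $\Omega_j>0.618\sqrt{\lambda_j}$. For a large condensate in a harmonic trap one has $\Omega_j^2\ge(1-C\mu^{-1/3})\lambda_j$, uniformly in $j$, and the limiting coefficient 1 is optimal. These results follow from a single inequality, which becomes exact for every level of the ideal gas. Consequences for the density of states and for other equations of state are discussed.

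## I. INTRODUCTION

Collective oscillations were among the first properties measured in condensates of alkali atoms (Jin *et al.*, 1996; Mewes *et al.*, 1996). Their frequencies provide one of the main tests of the mean-field theory reviewed by Dalfovo, Giorgini, Pitaevskii and Stringari (1999). The Bogoliubov equations of this theory have since been derived from the many-body Hamiltonian, in the limit $N\to\infty$ with $Na$ fixed, where $a$ is the scattering length (Brennecke, Schlein and Schraven, 2022; Nam and Triay, 2023).

Less is known about the solutions of these equations. For large $Na$, the low-lying modes obey hydrodynamic equations which are solvable in a harmonic trap (Stringari, 1996; Fliesser *et al.*, 1997; Csordás and Graham, 1999), and corrections to this limit have been calculated (Fetter and Feder, 1998). These results are asymptotic and are not uniform in the mode number. Elsewhere one relies mainly on numerical solutions (Edwards *et al.*, 1996; Schneider and Feder, 1999) and on sum rules, which bound from above the lowest frequency excited by a given operator.

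Here we bound the entire spectrum from below, uniformly in $N$ and without assuming any symmetry of the trap. To our knowledge no such bound was previously available.

The closest mathematical result is due to Milman (2018). Using the contraction theorem of Caffarelli (2000), he showed that the diffusion operator of a uniformly log-concave density has all its eigenvalues above those of the corresponding Gaussian. Klartag and Putterman (2023) and Bizeul and Klartag (2026) obtained related statements from the heat flow. The curvature of $-\ln n$ at the center of a large condensate is, however, of order $1/\mu$, so that bounds based on uniform log-concavity vanish as $N\to\infty$. We therefore need two new ingredients: a convexity estimate with a position-dependent modulus, and a comparison theorem which accepts such a modulus.

The paper is organized as follows.

In Sec. II we recall the mean-field equations and state the bounds.

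In Sec. III we prove the convexity estimate for the ground state.

In Sec. IV we prove the comparison theorem, formulated for sound waves in a nonuniform medium.

In Sec. V we combine the two results and discuss the accuracy of the bounds.

In Sec. VI we summarize what remains open.

## II. THE EXCITATION SPECTRUM IN A CONVEX TRAP

### A. Mean-field equations

We set $\hbar$ and the atomic mass equal to 1. The potential $V$ is smooth, grows at most polynomially, and satisfies

$$\sum_{ij}\partial_i\partial_jV(x)\,z_iz_j\ \ge\ \sum_i\omega_i^2z_i^2 \tag{1}$$

for all $x,z\in\mathbb R^3$, with constants $\omega_i>0$. Harmonic traps give equality. Nothing below changes in one or two dimensions.

For $g>0$ the Gross-Pitaevskii energy at fixed $N$ has a unique positive minimizer $\phi$. It is smooth, obeys $\phi\le Ce^{-|x|}$, and solves $L_-\phi=0$ (Lieb, Seiringer and Yngvason, 2000). Here

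$$L_-=-\tfrac12\nabla^2+V+gn-\mu,\qquad L_+=L_-+2gn,\qquad n=\phi^2 . \tag{2}$$

One has $L_-\ge0$, and the lowest eigenvalue $E_+$ of $L_+$ is positive. In terms of $f=u-v$ and $h=u+v$, the Bogoliubov equations read

$$L_-f_j=\Omega_jh_j,\qquad L_+h_j=\Omega_jf_j . \tag{3}$$

We order the positive frequencies as $\Omega_1\le\Omega_2\le\dots$, with multiplicity, and choose real solutions with $\langle f_j,h_k\rangle=\delta_{jk}$. The zero mode is $f_0=\phi$.

We shall often use the ground-state representation: if $L$ is a Schrödinger operator and $\psi$ is smooth and positive, then $L\ge(L\psi)/\psi$ as quadratic forms.

### B. Limiting cases

For positive numbers $q=(q_1,q_2,q_3)$, let $0=\Lambda_0(q)<\Lambda_1(q)\le\dots$ be the values of $\alpha\cdot q$, counted with multiplicity, where $\alpha$ runs over triples of non-negative integers. We write

$$\lambda_j=\Lambda_j(\omega_1^2,\omega_2^2,\omega_3^2). \tag{4}$$

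An ideal gas in a harmonic trap has $\Omega_j=\Lambda_j(\omega_1,\omega_2,\omega_3)$. In the Thomas-Fermi limit the density oscillations instead satisfy

$$\Omega^2\delta n=\sum_i\omega_i^2x_i\partial_i\,\delta n-(\mu-V)\nabla^2\delta n , \tag{5}$$

which for a spherical trap gives $\Omega^2=(2n_r^2+2n_r\ell+3n_r+\ell)\,\omega^2$ (Stringari, 1996). The numbers $\lambda_j$ are the eigenvalues, on polynomials, of the first term on the right of Eq. (5).

### C. The bounds

Let $\gamma=2g\max n$, and let $\nu_i$ be the positive root of $\nu_i(\nu_i+\gamma)=\omega_i^2$. For an arbitrary energy $\kappa>0$ define

$$q_i=\min\{\kappa\omega_i,\ (\kappa+\gamma)\nu_i\}. \tag{6}$$

**Theorem 1.** *For every trap satisfying (1), all $g,N,\kappa>0$ and every $j\ge1$,*

$$\Omega_j^2+\kappa\min\{\Omega_j,\ \Omega_j^2/E_+\}\ \ge\ \Lambda_j(q). \tag{7}$$

Before proving this inequality we draw four consequences. Since $\nu_i\le\omega_i$, and $(\kappa+\gamma)\nu_i\ge\omega_i^2\min(1,\kappa/\nu_i)$, one always has $q_i\ge\omega_i\min(\omega_i,\kappa)$.

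First, the choice $\kappa=\omega_{\max}$ gives

$$\Omega_j(\Omega_j+\omega_{\max})\ge\lambda_j,\qquad\text{hence}\qquad\Omega_j>\sqrt{\lambda_j}-\tfrac12\omega_{\max}. \tag{8}$$

Second, choose $\kappa$ so that $\kappa^2=\Omega_j(\Omega_j+\kappa)$. Then at least $j+1$ triples satisfy $\alpha\cdot q\le\kappa^2$. If $\omega_i>\kappa$, then $q_i>\kappa^2$, and these triples have $\alpha_i=0$. In the other directions $q_i\ge\omega_i^2$. Thus $\lambda_j\le\kappa^2$, that is,

$$\Omega_j\ \ge\ \tfrac12(\sqrt5-1)\sqrt{\lambda_j}. \tag{9}$$

This form remains useful for arbitrarily deformed traps.

Third, dividing (7) by $\kappa$ and letting $\kappa\to\infty$, one finds

$$\Omega_j\ge\Lambda_j(\nu_1,\nu_2,\nu_3). \tag{10}$$

In a harmonic trap the right side tends to the exact ideal-gas level as $g\to0$, for every $j$.

Finally, we show in Sec. III.C that $E_+\ge c\mu^{1/3}$ for large $\mu$ in a fixed harmonic trap. With $\kappa=\omega_{\max}$ this yields

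$$\Omega_j^2\ \ge\ (1-C\mu^{-1/3})\,\lambda_j\qquad\text{for all } j, \tag{11}$$

where $C$ depends only on the trap frequencies.

## III. EFFECTS OF INTERACTIONS: CONVEXITY OF THE GROUND STATE

### A. A local response function

Let us introduce

$$\chi=\phi^{-1}(L_++\kappa)^{-1}\phi . \tag{12}$$

This smooth function plays the role of a local compressibility. In a uniform gas it equals $1/(2gn+\kappa)$. The resolvent preserves positivity, and $(L_++\kappa)\phi=(2gn+\kappa)\phi$. Together with the ground-state representation for $\psi=\chi\phi$, this gives

$$\frac1{\kappa+\gamma}\le\chi\le\frac1\kappa,\qquad\qquad L_++\kappa\ge\frac1\chi . \tag{13}$$

The numbers (6) were chosen so that

$$q_i(1-\kappa\chi)+q_i^2\chi^2\le\omega_i^2 . \tag{14}$$

Indeed, the left side is convex in $\chi$, and the two entries in (6) ensure the inequality at the two ends of the interval in (13). It also holds for any smaller positive $q_i$.

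### B. The two-point inequality

Let $w=-\ln\phi$ and $Q(z)=\frac12\sum_iq_iz_i^2$, with any positive $q_i$ satisfying (14). We claim that, for all $x$ and $y$,

$$w(y)\ \ge\ w(x)+\nabla w(x)\cdot(y-x)+\chi(x)\,Q(y-x). \tag{15}$$

This is a quantitative, nonlinear counterpart of the log-concavity theorem of Brascamp and Lieb (1976). The proof uses a maximum principle for a function of two points, a method employed by Korevaar (1983) and by Andrews and Clutterbuck (2011).

Write $z=y-x$, $p=\nabla w(x)$, $p'=\nabla w(y)$ and $b=w(y)-w(x)$, and define

$$\Phi=b-p\cdot z-\chi(x)Q(z),\qquad \mathcal L=\tfrac12(\nabla_x+\nabla_y)^2-p\cdot\nabla_x-p'\cdot\nabla_y .$$

The Gross-Pitaevskii equation reads $\frac12\nabla^2w-\frac12|\nabla w|^2=\mu-V-gn$. From this equation and its gradient one obtains

$$\mathcal Lb=V(x)-V(y)+gn(x)-gn(y)+\tfrac12(|p|^2-|p'|^2),$$

$$\mathcal Lp=-\nabla V(x)+2gn(x)\,p,\qquad \mathcal Lz=p-p' .$$

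Products with functions of $z$ produce no cross terms, because $(\nabla_x+\nabla_y)z=0$.

Set $\mathcal G=\mathcal L-2gn(x)$. On functions of $x$ alone $\mathcal G=-\phi^{-1}L_+\phi$, so that $\mathcal G\chi=\kappa\chi-1$. Collecting terms, we find

$$\begin{aligned}\mathcal G\Phi={}&-[V(y)-V(x)-\nabla V(x)\cdot z]-gn(x)\,(e^{-2b}-1+2b)\\&-\tfrac12|p'-p|^2+\chi\,\nabla Q(z)\cdot(p'-p)+(1-\kappa\chi)Q(z).\end{aligned} \tag{16}$$

The term containing $g$ is non-positive. The two terms containing $p'-p$ add up to at most $\frac12\chi^2|\nabla Q|^2$. Equations (1) and (14) therefore give $\mathcal G\Phi\le0$.

It remains to control the behavior at infinity. The ratio $\nabla^2\phi/\phi$ is bounded by $C(1+|x|)^{2k}$ for some $k$. Harnack's inequality and the interior gradient estimate, on balls of radius $(1+|x|)^{-k}$, show that $\nabla w$ is polynomially bounded. The same is then true of $\Phi$.

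Let $\psi_+$ be the positive ground state of $L_+$, and put

$$T(x,y)=\frac1{\phi(x)}+\frac1{\phi(y)}+A\,\frac{\psi_+(x)}{\phi(x)} .$$

Then

$$\mathcal GT\le-\frac{V(x)-\mu}{\phi(x)}-\frac{V(y)-\mu}{\phi(y)}-AE_+\frac{\psi_+(x)}{\phi(x)} .$$

The function $(V-\mu)/\phi$ is bounded below and tends to $+\infty$. Hence $\mathcal GT\le0$ everywhere if $A$ is large enough.

Since $T$ grows at least exponentially, $\Phi+\epsilon T$ attains its minimum for every $\epsilon>0$. At a negative minimum one would have $\mathcal G(\Phi+\epsilon T)\ge-2gn(x)(\Phi+\epsilon T)>0$, which is impossible. Letting $\epsilon\to0$ proves (15).

### C. Large $N$ limit

We now estimate $E_+$ for $V=\frac12\sum_i\omega_i^2x_i^2$ and large $\mu$. Constants depend only on the $\omega_i$.

We first need the bound

$$gn(x)\ge\mu-V(x)-C\mu^{1/3}\qquad\text{where }V(x)\le\mu . \tag{17}$$

Let $\zeta$ be the Dirichlet ground state of the ball of radius $\mu^{-1/6}$ centered at $x$. Normalize it so that $\zeta\le\phi$, with equality at some interior point $x'$. At this point

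$$\mu-V(x')-gn(x')=-\frac{\nabla^2\phi}{2\phi}\le-\frac{\nabla^2\zeta}{2\zeta}=C\mu^{1/3}.$$

Moreover $\phi(x)\ge\zeta(x)\ge\zeta(x')=\phi(x')$ and $V(x')\le V(x)+C\mu^{1/3}$, which proves (17).

The ground-state representation with $\psi=\phi^{1/2}$, followed by (17), gives

$$L_+\ge\tfrac18|\nabla w|^2+\tfrac12(V-\mu)+\tfrac52gn\ \ge\ \tfrac18|\nabla w|^2+2(\mu-V)_+-C\mu^{1/3}. \tag{18}$$

Next take $\kappa=\omega_{\max}$, $q_i=\omega_i^2$ and $y=-x$ in (15). As $w$ is even, one gets $x\cdot\nabla w\ge2\chi V$, and (13) implies

$$L_++\kappa\ \ge\ \omega_{\min}^2\,|x|/|\nabla w| . \tag{19}$$

Add (18) and (19) with weights $\vartheta$ and $1-\vartheta$, where $\vartheta\le\frac12$. Where $V\le\mu/2$, the resulting right side is at least $\vartheta(\mu-C\mu^{1/3})$. Elsewhere $|x|\ge c\sqrt\mu$, and minimization over $|\nabla w|$ gives at least $(c\vartheta^{1/3}-C\vartheta)\mu^{1/3}$. A small fixed $\vartheta$ thus yields $E_+\ge c\mu^{1/3}$ for large $\mu$.

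## IV. SOUND WAVES IN A NONUNIFORM MEDIUM

### A. The comparison theorem

Sound in a superfluid with density $n$ and compressibility $\partial n/\partial\mu=\beta n$ obeys $-\nabla\cdot(n\nabla\theta)=\Omega^2\beta n\theta$. We show that a condition of the type (15) controls all the frequencies of this problem. In this section the $q_i$ are any positive numbers, and $\mathcal P_\lambda$ denotes the span of the monomials $x^\alpha$ with $\alpha\cdot q<\lambda$.

**Theorem 2.** *On an open set $\mathcal O$, let $n=e^{-W}$ with $W\in C^1$, and let $\beta>0$ be continuous. Suppose that*

$$W(y)\ge W(x)+\nabla W(x)\cdot(y-x)+\beta(x)Q(y-x),\qquad x,y\in\mathcal O. \tag{20}$$

*Let $\lambda>0$, and let $\mathcal E\subset C_c^\infty(\mathcal O)$ be a finite-dimensional space whose nonzero elements satisfy*

$$\int n|\nabla\theta|^2<\lambda\int\beta n\,\theta^2 . \tag{21}$$

*Then $\dim\mathcal E\le\dim\mathcal P_\lambda$.*

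For constant $\beta$ this is the eigenvalue comparison that follows from the contraction principle of Milman (2018). For variable $\beta$ we construct a family of norms involving derivatives of all orders, and show that the dual norms are logarithmically convex in a parameter.

This strategy comes from complex analysis (Berndtsson, 2009; Berndtsson and Lempert, 2016), and parallels the heat-flow monotonicity of Klartag and Putterman (2023). The use of the hierarchy of derivatives, with a Hodge estimate for the projection onto compatible fields, was suggested by the work of Balasubramanian and Kasiviswanathan (2026). There all orders carry the same weight, whereas here each order needs its own.

### B. A hierarchy of weights

Choose a compact set $K\subset\mathcal O$ whose interior contains the supports of the functions in $\mathcal E$. For all $y\in\mathbb R^3$ and real $\tau$ define

$$U(y,\tau)=\max_{x\in K}\big\{W(x)+\nabla W(x)\cdot(y-x)+\beta(x)[Q(y-x)-\tau]\big\}.$$

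One can think of $\tau$ as a shift of the chemical potential. Let $U_\epsilon$ be the convolution of $U$ with a smooth probability kernel supported in $|y|<\epsilon$, $0<\tau<\epsilon$. It has three properties.

(i) The function $U_\epsilon(y,s+Q(y))$ is convex in $(y,s)$. In these variables every function inside the maximum, and every translate of it, is affine.

(ii) One has $\min_K\beta\le-\partial_\tau U_\epsilon\le\max_K\beta$.

(iii) As $\epsilon\to0$, one has $U_\epsilon(y,0)\to W(y)$ and $-\partial_\tau U_\epsilon(y,0)\ge\beta(y)-o(1)$, uniformly on the supports. Indeed, for $y\in K$, Eq. (20) gives $U(y,0)=W(y)$, while the choice $x=y$ gives $U(y,\tau)\ge W(y)-\beta(y)\tau$. By convexity in $\tau$, the slope at negative $\tau$ is at most $-\beta(y)$.

We now introduce the smooth positive weights

$$P_1=e^{-U_\epsilon},\qquad P_0=\partial_\tau P_1,\qquad P_{k+2}(y,\tau)=\int_0^\infty\frac{u^k}{k!}\,P_1(y,\tau-u)\,du\quad(k\ge0). \tag{22}$$

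They satisfy $\partial_\tau P_{k+1}=P_k$, so $P_0$, $P_1$ and $P_2$ are analogous to compressibility, density and pressure. In spatial integrals they are evaluated at $\tau=0$. By (ii), all the ratios $P_k/P_{k+1}$ lie between $\min_K\beta$ and $\max_K\beta$. Each weight has Gaussian decay.

By (iii), and because $\mathcal E$ is finite-dimensional, we can fix $\epsilon$ so small that (21) holds with $n$ and $\beta n$ replaced by $P_1$ and $P_0$. If $\dim\mathcal E>\dim\mathcal P_\lambda$, some nonzero $\theta\in\mathcal E$ is orthogonal to $\mathcal P_\lambda$ with weight $P_0$. Theorem 2 therefore follows once we prove that, for $\theta\in C_c^\infty$,

$$\int P_0\,\theta\,x^\alpha=0\ \ \text{whenever }\alpha\cdot q<\lambda\quad\Longrightarrow\quad\int P_1|\nabla\theta|^2\ge\lambda\int P_0\theta^2 . \tag{23}$$

The essential property of the weights is that, for every $k\ge0$ and every smooth, compactly supported vector field $\xi$,

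$$\int\frac{[\nabla\cdot(P_{k+1}\xi)]^2}{P_k}\ \ge\ \int P_{k+1}\sum_iq_i\xi_i^2+\int P_{k+2}\sum_{ij}\partial_i\xi_j\,\partial_j\xi_i . \tag{24}$$

When the weights are functions of one another, this is the differential form of the displacement convexity of McCann (1997).

To prove it in general, put $M=P_{k+2}$. By (i), the integrand in (22) is log-concave in $(y,s,u)$. Marginals of log-concave functions are log-concave (Prékopa, 1973), so $M$ is log-concave in $(y,s)$.

Fix $y$ and a vector $v=(\xi,\sigma)$. The curve $t\mapsto(y+t\xi,\ t\sigma+t^2Q(\xi))$ in the variables $(y,\tau)$ is a straight line in $(y,s)$. The derivatives of $M$ along it at $t=0$ are $M'=\partial_vM$ and $M''=\partial_v^2M+2Q(\xi)\partial_\tau M$, and they satisfy $MM''\le M'^2$. Hence the quadratic form

$$\mathcal B(\delta,\xi,\sigma)=M\delta^2+2\delta M'+M''\ \le\ (M\delta+M')^2/M$$

cannot be positive definite on any plane.

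On the vector $(0,0,1)$ this form takes the value $P_k>0$. The associated bilinear form between $(0,0,1)$ and $(\delta,\xi,0)$ equals $P_{k+1}\delta+\xi\cdot\nabla P_{k+1}$. The Gram determinant of these two vectors must be non-positive, so

$$\frac{(P_{k+1}\delta+\xi\cdot\nabla P_{k+1})^2}{P_k}\ge2P_{k+1}Q(\xi)+M\delta^2+2\delta\,\xi\cdot\nabla M+\sum_{ij}\xi_i\xi_j\partial_i\partial_jM .$$

We now take $\xi=\xi(y)$ and $\delta=\nabla\cdot\xi$, and integrate. After integration by parts, the last three terms give $\int M\sum_{ij}\partial_i\xi_j\partial_j\xi_i$. This proves (24).

### C. A projection estimate

Consider sequences $\Psi=(\Psi_\alpha)$ of real functions, labeled by the triples $\alpha$. For positive $c_1,c_2,c_3$ define Hilbert spaces $\mathcal H_l$ by

$$\|\Psi\|_l^2=\sum_\alpha\frac{c^\alpha}{\alpha!}\int P_{|\alpha|+l}\,\Psi_\alpha^2,\qquad l=0,1,2 . \tag{25}$$

Let $(S_i\Psi)_\alpha=\Psi_{\alpha+e_i}$, where $e_i$ is the unit triple, and let $D_i=\partial_i-S_i$. These operators commute. We regard $D=(D_1,D_2,D_3)$ as a closed operator from $\mathcal H_0$ to $\mathcal H_1^3$, on its maximal domain. Its kernel consists of the sequences $\Psi_\alpha=\partial^\alpha\psi$ of finite norm, with $\psi$ smooth. We call these sequences *compatible*, and denote the orthogonal projection onto them by $\Pi$.

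We claim that, for every $\Psi$ in the domain of $D$,

$$\|\Psi\|_0^2-\|\Pi\Psi\|_0^2\ \le\ \sum_i\frac{c_i}{1+q_ic_i}\,\|D_i\Psi\|_1^2 . \tag{26}$$

The proof follows the method of Hörmander (1965). Let $X=(X_1,X_2,X_3)$ have finitely many nonzero components $X_{i,\alpha}$, all smooth and compactly supported. Writing $X_\alpha$ for the vector field with components $X_{i,\alpha}$, the adjoint is

$$(D^*X)_\alpha=-\frac{\nabla\cdot(P_{|\alpha|+1}X_\alpha)}{P_{|\alpha|}}-\sum_j\frac{\alpha_j}{c_j}X_{j,\alpha-e_j}. \tag{27}$$

We expand $\|D^*X\|_0^2$ into three contributions. By (24), the square of the first term is at least

$$\sum_iq_i\|X_i\|_1^2+\sum_{ij}\langle\partial_iX_j,\partial_jX_i\rangle_2 .$$

The cross term, after an integration by parts and a shift of $\alpha$, equals

$$-2\sum_{ij}\langle\partial_iX_j,S_jX_i\rangle_2 .$$

For the square of the last term we write $\alpha_i\alpha_j=\alpha_i(\alpha_j-\delta_{ij})+\alpha_i\delta_{ij}$ and shift $\alpha$ again. The result is

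$$\sum_{ij}\langle S_iX_j,S_jX_i\rangle_2+\sum_ic_i^{-1}\|X_i\|_1^2 .$$

The terms with subscript 2 add up to $\sum_{ij}\langle D_iX_j,D_jX_i\rangle_2$. Consequently

$$\|D^*X\|_0^2+\tfrac12\sum_{ij}\|D_iX_j-D_jX_i\|_2^2\ \ge\ \sum_i(q_i+c_i^{-1})\|X_i\|_1^2 . \tag{28}$$

This extends to every $X$ in the domain of $D^*$ for which the left side is finite, by three successive approximations. Let $\eta$ be a smooth cutoff equal to 1 near the origin.

1. Multiply $X_\alpha$ by $\eta(|\alpha|/R)$. The shift terms in $D$ and $D^*$ have norm $O(\sqrt R)$ on the relevant components, so the commutators are $O(R^{-1/2})$.
2. Multiply by $\eta(|x|/R)$. The commutators are $O(R^{-1})$, since the ratios of successive weights are bounded.
3. Mollify the finitely many remaining components. The operators have smooth coefficients, so Friedrichs' lemma applies.

Now let $X$ be any element of the domain of $D^*$. Let $X'$ be its orthogonal projection onto the closed subspace defined by $D_iX_j=D_jX_i$. This subspace contains the range of $D$, so $D^*X'=D^*X$ and $\langle D\Psi,X\rangle_1=\langle D\Psi,X'\rangle_1$.

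Denote the right side of (26) by $I$. The Cauchy-Schwarz inequality and (28), applied to $X'$, give

$$\langle\Psi,D^*X\rangle_0^2\le I\,\|D^*X\|_0^2 .$$

The range of $D^*$ is dense in the orthogonal complement of $\ker D$, and (26) follows.

### D. Logarithmic convexity

We let the parameters depend on $t>0$ according to

$$c_i(t)=(e^{q_it}-1)/q_i ,$$

and write $\mathcal N_t(\Psi)=\|\Psi\|_0^2$ and $\Pi_t$ for the corresponding norm and projection.

Take a nonzero $\theta$ satisfying the hypothesis of (23). Let $\hat\theta$ be the sequence whose only nonzero component is $\hat\theta_0=\theta$, and define

$$a(t)=\mathcal N_t(\Pi_t\hat\theta)=\sup_{\Psi\ \text{compatible}}\frac{J(\Psi)^2}{\mathcal N_t(\Psi)},\qquad J(\Psi)=\int P_0\,\theta\,\Psi_0 . \tag{29}$$

We also set $a(0)=\int P_0\theta^2$. The function $a$ is non-increasing. It is positive because $\theta$, having compact support, cannot be orthogonal to all polynomials.

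It is also continuous from the left. As $s\uparrow t$, a subsequence of $\Pi_s\hat\theta$ converges weakly, component by component, to a compatible $\Psi$ with $\mathcal N_t(\Psi)\le\lim a(s)=J(\Psi)$. By (29), $a(t)\ge\lim a(s)$. Thus $a$ is upper semicontinuous on $[0,\infty)$.

*Small $t$.* Applying (26) to $\hat\theta$, and using $c_i/(1+q_ic_i)\le t$, we get

$$a(t)\ge a(0)-t\int P_1|\nabla\theta|^2 . \tag{30}$$

*Large $t$.* Choose an integer $k$ with $k\min_iq_i\ge\lambda$, and a ball $B$ centered at the origin and containing the support of $\theta$. Expand $\psi=\Psi_0$ by Taylor's formula with remainder of order $k$. The monomials in $\mathcal P_\lambda$ do not contribute to $J$. Sobolev's inequality then gives

$$J(\Psi)^2\le C\sum_{\alpha\cdot q\ge\lambda,\ |\alpha|\le k+2}\ \int_B(\partial^\alpha\psi)^2 .$$

For these finitely many $\alpha$ and for $t\ge1$, one has $c^\alpha\ge e^{\lambda t}/C$. Hence

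$$a(t)\le Ce^{-\lambda t}. \tag{31}$$

*Convexity.* Fix $t>0$. Let $\Psi=\Pi_t\hat\theta$, and let $\pi_\alpha\ge0$ be the term labeled by $\alpha$ in $\mathcal N_t(\Psi)$, so that $\sum_\alpha\pi_\alpha=a(t)$. For $0<s<t$ put

$$\rho_i=\frac{c_i(t)}{c_i(t+s)},\qquad\tilde\rho_i=\frac{c_i(t-s)}{c_i(t)},\qquad\Psi'_\alpha=\rho^\alpha\Psi_\alpha .$$

The scalar product of $\Psi'$ with a compatible sequence at time $t+s$ equals that of $\Psi$ at time $t$, which is the functional $J$. Therefore $\Pi_{t+s}\Psi'=\Pi_{t+s}\hat\theta$. Moreover $(D_i\Psi')_\alpha=(1-\rho_i)\rho^\alpha\Psi_{\alpha+e_i}$. Equation (26), at time $t+s$, thus gives

$$a(t+s)\ge\sum_\alpha\pi_\alpha\Big[\rho^\alpha-\sum_i\Delta_i\,\alpha_i\,\rho^{\alpha-e_i}\Big],\qquad\Delta_i=\frac{(1-\rho_i)^2}{\rho_i\,e^{q_i(t+s)}} . \tag{32}$$

With $u=e^{q_it}$ and $v=e^{q_is}$, direct substitution shows that

$$\Delta_i=\frac{u(v-1)^2}{v(u-1)(uv-1)}=\rho_i-\tilde\rho_i .$$

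The bracket in (32) is therefore the first-order Taylor approximation of $\tilde\rho^\alpha$ about $\rho$.

For small $s$ one has $\Delta_i\le Cs^2$ and $\rho_i\le1-s/C$. The Taylor remainder is then at most $C's^4|\alpha|^2e^{-s|\alpha|/C}$. After division by $s^2$, this is bounded uniformly in $\alpha$ and $s$, and tends to zero for each $\alpha$. Dominated convergence yields

$$a(t+s)\ge\sum_\alpha\pi_\alpha\tilde\rho^\alpha-o(s^2)=\mathcal N_{t-s}(\Psi)-o(s^2).$$

On the other hand, (29) gives $a(t-s)\ge a(t)^2/\mathcal N_{t-s}(\Psi)$. Since $\mathcal N_{t-s}(\Psi)\to a(t)>0$, we conclude that

$$\ln a(t+s)+\ln a(t-s)-2\ln a(t)\ge-o(s^2). \tag{33}$$

For any $\delta>0$, the sum of $\ln a+\delta t^2$ and a linear function can thus have no interior maximum on an interval. By upper semicontinuity its maximum is attained, and hence lies at an endpoint. Letting $\delta\to0$ shows that $\ln a$ is convex.

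The function $\ln a(t)+\lambda t$ is convex and, by (31), bounded above on $[0,\infty)$. It is therefore non-increasing, so that $a(t)\le a(0)e^{-\lambda t}$. Comparison with (30) as $t\to0$ proves (23) and completes the proof of Theorem 2.

## V. EFFECTS OF INTERACTIONS: EXCITATION FREQUENCIES

### A. Proof of the main inequality

Take $f=\sum_{k=0}^jb_kf_k$, and put $h=L_-f$ and $F=\langle f,h\rangle$. From (3),

$$F=\sum_{k=1}^jb_k^2\Omega_k,\qquad\langle h,L_+h\rangle=\sum_{k=1}^jb_k^2\Omega_k^3\le\Omega_j^2F .$$

The norm of $h$ can be bounded in two ways. Since $0\le L_-\le L_+$,

$$\|h\|^2=\langle h,L_-f\rangle\le\langle h,L_+h\rangle^{1/2}F^{1/2}\le\Omega_jF .$$

Since $L_+\ge E_+$, one also has $\|h\|^2\le\Omega_j^2F/E_+$.

Let $\Gamma$ be the left side of (7). Using (13) we obtain

$$F^2\le\langle f,\chi f\rangle\,\langle h,\chi^{-1}h\rangle\le\langle f,\chi f\rangle\,\langle h,(L_++\kappa)h\rangle\le\Gamma F\,\langle f,\chi f\rangle .$$

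In terms of the phase fluctuation $\theta=f/\phi$, one has $F=\frac12\int n|\nabla\theta|^2$. Thus

$$\int n|\nabla\theta|^2\le\Gamma\int2\chi\,n\,\theta^2 \tag{34}$$

on a space of dimension $j+1$.

Multiply these smooth functions by a radial cutoff of large radius. The corresponding functions $f$ converge in the form norm of $L_-$, so for any $\lambda>\Gamma$ we obtain a space $\mathcal E$ of the same dimension satisfying (21) with $\beta=2\chi$. Condition (20), with $W=2w$, is exactly (15). Theorem 2 gives $\dim\mathcal P_\lambda\ge j+1$, that is, $\Lambda_j(q)<\lambda$. Letting $\lambda\downarrow\Gamma$ proves Theorem 1.

### B. Symmetry classes and accuracy

Suppose that a group of rotations or reflections leaves both $V$ and $\sum_i\omega_i^2x_i^2$ invariant. Then $n$, $\chi$ and $Q$ are invariant, and $K$ and the smoothing kernel can be chosen invariant. A function in one symmetry class is then automatically orthogonal to polynomials in the other classes. Hence (7)–(11) hold within each class, provided one counts only the polynomials of that class. The zero mode corresponds to the constant polynomial.

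In a spherical trap, for example, let $n_r=0,1,\dots$ label the levels of angular momentum $\ell$ in increasing order. Then

$$\Omega(n_r,\ell)\,[\Omega(n_r,\ell)+\omega]\ge(2n_r+\ell)\,\omega^2 . \tag{35}$$

The accuracy of the bounds can be judged from Eq. (5), whose last term vanishes for harmonic polynomials. The hydrodynamic value of $\Omega^2$ therefore equals the lowest value of $\sum_i\alpha_i\omega_i^2$ in the corresponding class for

- the modes $x$, $y$, $z$, $xy$, $yz$, $zx$ and $xyz$, in any harmonic trap;
- the modes $(x\pm iy)^m$ and $z(x\pm iy)^m$, for every $m$, in an axially symmetric trap.

For these modes (11) becomes an equality in the Thomas-Fermi limit, and (8) misses the frequency by at most $\omega_{\max}/2$, however large $m$ is. In a spherical trap the limiting equality also holds for the first eight levels of the full ordered spectrum. The coefficient of $\lambda_j$ in (11) thus cannot be improved.

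The bounds are weaker for modes with radial nodes. At $j=100$ in a spherical trap, the hydrodynamic frequency is $3\omega$, while $\sqrt{\lambda_j}=\sqrt7\,\omega\simeq2.65\,\omega$.

### C. Density of states and other equations of state

Equation (9) bounds the number of modes with frequency at most $E$:

$$\#\{j\ge1:\Omega_j\le E\}\ \le\ \prod_i\Big(1+\frac{3+\sqrt5}{2}\,\frac{E^2}{\omega_i^2}\Big)-1 . \tag{36}$$

The right side contains neither $N$ nor the scattering length. Within Bogoliubov theory, the number of thermal quasiparticles and their entropy at a given temperature are consequently bounded by functions of $k_BT/\omega_i$ alone, however large the cloud becomes.

The form of the mean field entered Sec. III.B essentially through the sign of the nonlinear term in (16). One may replace $gn$ by a local chemical potential $\mu_{\rm loc}(n)$, smooth for $n>0$ and vanishing as $n\to0$, with $n\mu_{\rm loc}'(n)$ positive and non-decreasing. The term $2gn$ becomes $2n\mu_{\rm loc}'(n)$ throughout. The nonlinear term in (16) remains non-positive because $\mu_{\rm loc}(e^{-2w})$ is convex in $w$. Equations (7)–(10) then hold unchanged. This covers the Gross-Pitaevskii equation with the Lee-Huang-Yang term included.

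Theorem 2 also applies directly to superfluid hydrodynamics. Let $n=\varrho(\mu-V)$, where the equation of state $\varrho$ has $\varrho'>0$ and $\ln\varrho$ concave. Then (20) holds inside the cloud with $\beta=\varrho'/\varrho$ and $q_i=\omega_i^2$. The frequencies defined by the min-max principle, with trial functions supported inside the cloud, satisfy $\Omega_j^2\ge\lambda_j$ without any correction, in every trap obeying (1). Equality holds for all $j$ when the trap is harmonic and $\varrho$ is exponential.

## VI. CONCLUSIONS AND OUTLOOK

We have shown that every Bogoliubov frequency of a repulsive condensate is bounded from below by an explicit function of the trap frequencies alone. No assumption was made on the number of atoms, the anisotropy or the mode number. The underlying inequality (7) reproduces the whole spectrum of the ideal gas, and is attained by infinite families of modes in the Thomas-Fermi limit.

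Two limitations remain. First, we have not proved the uncorrected inequality $\Omega_j^2\ge\lambda_j$ for all levels at finite $N$. It holds for the ideal gas and in hydrodynamics, and we conjecture that it holds in general. Second, the bound (36) grows as $E^6$, whereas the number of hydrodynamic modes in a spherical trap grows as $E^4$. The loss is in the compressional modes, whose extra stiffness is discarded in (24). Retaining it might lead to a comparison with the full hydrodynamic spectrum.
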